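\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\ssm}{s_{\mathrm{M}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tOm}{\widetilde{\Omega}}

\begin{document}
\title[A direct proof of the left Demazure-Lusztig recursions]{A direct proof of the left Demazure-Lusztig recursions in equivariant cohomology and K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mihalcea, Naruse and Su proved that the Chern-Schwartz-MacPherson classes and the motivic Chern classes of Schubert cells in $G/P$ obey recursions given by left Demazure-Lusztig operators. We obtain both recursions from one short argument, which compares two fibres of a locally trivial family over $\bP^1$. It involves no right operators, no Bott-Samelson varieties and no induction on length, and it applies to any Borel-stable subvariety of a smooth $G$-variety. The recursions for the Segre classes follow without Poincar\'e duality.
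\end{abstract}

\maketitle

\section{Introduction}
Consider a complex semisimple group $G$, with subgroups $T\subset B\subset P$ which are respectively a maximal torus, a Borel subgroup and a parabolic subgroup. Write $W$ and $W_P$ for the Weyl groups of $G$ and $P$, and $W^P$ for the set of shortest representatives of $W/W_P$. Each Schubert cell $X^\circ_{wW_P}:=BwP/P$ has an equivariant Chern-Schwartz-MacPherson (CSM) class in $H^*_T(G/P)$ \cite{Mac,Ohm}, and an equivariant motivic Chern class in $K_T(G/P)[y]$ \cite{BSY,FRW,AMSS}.

The reflection $s_i$ in a simple root $\alpha_i$ acts on both rings through left translation, by an automorphism $s_i^L$. From it one builds the left Demazure-Lusztig (DL) operator, given in cohomology and in K-theory respectively by
\begin{equation}\label{E:DL}
\cT_i^L=s_i^L-\frac{1}{\alpha_i}(\id-s_i^L);\qquad
\cT_i^L=\frac{1+ye^{-\alpha_i}}{1-e^{-\alpha_i}}\,s_i^L-\frac{1+y}{1-e^{-\alpha_i}}.
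\end{equation}
The purpose of this note is to give a simpler proof of the two main results of Mihalcea, Naruse and Su \cite{MNS}.

\begin{thm}[{\cite[Thm.~1.1]{MNS}}]\label{thm:csm}
Let $w\in W$ and let $s_i$ be a simple reflection. Then in $H^*_T(G/P)$,
\[\cT_i^L\,\csm(X^\circ_{wW_P})=\csm(X^\circ_{s_iwW_P}).\]
\end{thm}

\begin{thm}[{\cite[Thm.~1.2]{MNS}}]\label{thm:mc}
Let $w\in W^P$ and let $s_i$ be a simple reflection. Then in $K_T(G/P)[y]$,
\[\cT_i^L MC_y(X^\circ_{wW_P})=
\begin{cases}
(-y)^{\ell(s_iw)-\ell(s_iwW_P)}MC_y(X^\circ_{s_iwW_P})&\text{if }s_iw>w;\\
-(1+y)MC_y(X^\circ_{wW_P})-y\,MC_y(X^\circ_{s_iwW_P})&\text{if }s_iw<w.
\end{cases}\]
Here the length of a coset is that of its shortest element.
\end{thm}

In \cite{MNS} these are deduced from the recursions for the \emph{right} DL operators on $G/B$, which were established in \cite{AM,AMSS} by calculations on Bott-Samelson varieties. One writes the class of a cell as a product of right operators applied to the class of a point, moves the left operator through this product, and pushes forward to $G/P$. Koncki and Weber \cite{KW} also pass from right to left in their generalization to twisted motivic Chern classes on $G/B$.

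A second known method works on a resolution from the start. Kumar, Rim\'anyi and Weber \cite[Thm.~6.4]{KRW} prove a left recursion for elliptic classes on $G/P$ by splitting a sum over the fixed points of a Bott-Samelson variety according to the first letter of a subword. Resolutions of the same kind give DL recursions for Borel orbits of square-zero matrices \cite{RW} and for matrix Schubert varieties \cite{KW}; see also \cite{KZJ} for CSM classes of Borel orbits of matrices. Both methods ultimately rest on an explicit resolution and its boundary divisor.

Our proof needs no such resolution. Let $P_i\supset B$ be the minimal parabolic subgroup for $\alpha_i$, so that $P_i/B\simeq\bP^1$. A $B$-stable subvariety $\Omega$ of a smooth $G$-variety $X$ moves in the family
\[\tOm:=\{(gB,x):\ g\in P_i,\ x\in g\Omega\}\subset\bP^1\times X.\]
Near each of the two $T$-fixed points of $\bP^1$ this family is a product. Therefore its class restricts over these points to the classes of $\Omega$ and of $s_i\Omega$, multiplied by the Chern class of a tangent line. The two restrictions determine the push-forward to $X$, and the result is $\cT_i^L+\id$ applied to the class of $\Omega$; see Theorem~\ref{thm:sweep}. Theorems~\ref{thm:csm} and~\ref{thm:mc} then follow together from the Bruhat decomposition. The only facts needed about characteristic classes are their general formal properties, recalled in \S\ref{ss:classes}.

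The family $\tOm\simeq P_i\times^B\Omega$ is classical, and so is the idea of comparing its two fixed fibres. For fundamental classes it goes back to Brion's treatment of left divided differences \cite[\S 6]{Bri}. It is also the inductive step in the left resolutions mentioned above, and it is closely related to the convolution description of left Demazure operators in the Appendix of \cite{MNS}. The simplification here is that the restrictions to the two fibres are read off from local triviality alone, so nothing has to be known about the closure of $\Omega$ or its singularities.

In \S\ref{ss:segre} we also recover the companion formulae for opposite cells and Segre classes, \cite[Thms.~4.3 and~7.8]{MNS}, without the duality theorems used there.

\section{Preliminaries}

\subsection{Flag manifolds}
From now on we fix a simple root $\alpha:=\alpha_i$, its reflection $s:=s_i$, and a representative $n\in N_G(T)$ of $s$. The roots of $B$ are the positive ones. For a root $\beta$, the root subgroup $U_\beta$, with $T$ acting by conjugation, is isomorphic to the one-dimensional $T$-module $\C_\beta$. We need three standard facts; part (b) is from \cite[Lemma~2.1]{Deo}.

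\begin{lemma}\label{lemma:bruhat}
Let $w\in W^P$.

(a) The union $X^\circ_{wW_P}\cup X^\circ_{swW_P}$ is a $P_i$-orbit.

(b) If $sw\notin W^P$, then $swW_P=wW_P$ and $\ell(sw)=\ell(w)+1$.

(c) If $w<sw\in W^P$, then $(u,x)\mapsto unx$ is an isomorphism $U_\alpha\times X^\circ_{wW_P}\to X^\circ_{swW_P}$.
\end{lemma}

\begin{proof}
Part (a) holds because $P_i=B\cup BsB$ and $sBw\subset BwB\cup BswB$. In (b), some simple reflection $s_j\in W_P$ satisfies $w\alpha_j>0$ and $sw\alpha_j<0$. This forces $w\alpha_j=\alpha$, hence $sw=ws_j>w$.

For (c), let $I(v):=\{\beta>0:v^{-1}\beta<0\}$ and $U(v):=\prod_{\beta\in I(v)}U_\beta$, in any order. If $v\in W^P$, then $u\mapsto uvP$ is an isomorphism $U(v)\to X^\circ_{vW_P}$; see \cite[II.13]{Jan}. Since $I(sw)=\{\alpha\}\sqcup sI(w)$, multiplication identifies $U_\alpha\times nU(w)n^{-1}$ with $U(sw)$, which gives the claim.
\end{proof}

\subsection{CSM classes and motivic Chern classes}\label{ss:classes}
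Let $X$ be a smooth quasi-projective $T$-variety. By a \emph{subvariety} we mean a $T$-stable locally closed subset. The following notation lets us treat both theories at once. Here $\Omega$ is a subvariety, $Z$ is a closed subvariety, $E$ is an equivariant vector bundle, and $\mu$ is a weight.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 & \text{cohomology} & \text{K-theory}\\ \hline
h(X) & H^*_T(X) & K_T(X)[y]\\
C(\Omega) & \csm(\Omega) & MC_y[\Omega\hookrightarrow X]\\
{[Z]} & \text{fundamental class} & [\cO_Z]\\
c(E) & \text{total Chern class} & \lambda_y(E^*)=\sum_k y^k[\wedge^kE^*]\\
c(\mu):=c(\C_\mu) & 1+\mu & 1+ye^{-\mu}\\
\varepsilon(\mu) & \mu & 1-e^{-\mu}\\
q & 1 & -y
\end{array}
\]
We denote by $h(X)_\loc$ the ring obtained by inverting $\varepsilon(\beta)$ for all roots $\beta$. The module $h(G/P)$ is free over the domain $h(pt)$, so it embeds in $h(G/P)_\loc$.

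The next theorem collects the properties we use. In K-theory they are part of the theorem which constructs $MC_y$, \cite[Thm.~4.2]{AMSS}; see also \cite{BSY,FRW}. In cohomology they are due to Ohmoto \cite{Ohm}, extending \cite{Mac,Yok}.

\begin{thm}\label{thm:formal}
Let $f:X\to Y$ be an equivariant morphism of smooth quasi-projective $T$-varieties.

(a) (Additivity) If a subvariety $\Omega\subset X$ is the disjoint union of subvarieties $\Omega_1$ and $\Omega_2$, then $C(\Omega)=C(\Omega_1)+C(\Omega_2)$.

(b) (Functoriality) If $f$ is proper and maps a subvariety $\Omega\subset X$ isomorphically onto a subvariety $\Omega'\subset Y$, then $f_*C(\Omega)=C(\Omega')$.

(c) (Verdier-Riemann-Roch) If $f$ is smooth, with relative tangent bundle $T_f$, then $C(f^{-1}\Omega')=c(T_f)\cdot f^*C(\Omega')$ for every subvariety $\Omega'\subset Y$.
\end{thm}

Part (c) will be applied only to open embeddings, and to projections $\C_\beta\times Y\to Y$.

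\subsection{The projective line}
We write $\bP^1:=P_i/B$. Its fixed points $0:=B$ and $\infty:=sB$ have tangent weights $-\alpha$ and $\alpha$. Let $p:\bP^1\times X\to X$ be the projection, and for $z\in\{0,\infty\}$ let $\iota_z:X\to\bP^1\times X$ be the section $x\mapsto(z,x)$. The following is the most elementary case of the localization formula.

\begin{lemma}\label{lemma:P1}
For every $a\in h(\bP^1\times X)$,
\[p_*a=\frac{\iota_0^*a}{\varepsilon(-\alpha)}+\frac{\iota_\infty^*a}{\varepsilon(\alpha)}\quad\in h(X)_\loc.\]
\end{lemma}

\begin{proof}
The ideal sheaves $\mathcal I_0$ and $\mathcal I_\infty$ are equivariant line bundles of the same degree on $\bP^1$, so they differ by a character. Their fibres at $0$ have weights $\alpha$ and zero, thus $\mathcal I_0\simeq\C_\alpha\otimes\mathcal I_\infty$. This gives $-[0]=\alpha-[\infty]$ in cohomology, and $1-[0]=e^\alpha(1-[\infty])$ in K-theory. In both cases,
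\begin{equation}\label{E:one}
1=\frac{[0]}{\varepsilon(-\alpha)}+\frac{[\infty]}{\varepsilon(\alpha)}.
\end{equation}
Pull this back to $\bP^1\times X$, multiply by $a$, and apply $p_*$, using that $[\{z\}\times X]\cdot a=\iota_{z*}\iota_z^*a$ and $p\circ\iota_z=\id$.
\end{proof}

\section{Left Demazure-Lusztig operators}
In this section $X$ is any smooth quasi-projective $G$-variety.

\subsection{The left Weyl group action}
A representative $n_w$ of $w\in W$ defines an automorphism of the pair $(T,X)$, by $t\mapsto n_wtn_w^{-1}$ and $x\mapsto n_wx$. Transporting classes along it gives the ring automorphism $w^L$ of $h(X)$, which acts on weights in the usual way and fixes $y$; cf.~\cite{Knu,MNS}. The constructions of $\csm$ and $MC_y$ are intrinsic to the pair $(T,X)$, so
\begin{equation}\label{E:transport}
w^LC(\Omega)=C(n_w\Omega)
\end{equation}
for every subvariety $\Omega$.

Set $\varphi(\beta):=c(\beta)/\varepsilon(\beta)$ for a root $\beta$. Then $\varphi(-\alpha)-1$ equals $-1/\alpha$ in cohomology, and $-(1+y)/(1-e^{-\alpha})$ in K-theory. Hence the two operators in \eqref{E:DL}, regarded on $h(X)_\loc$, are given by the single formula
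\begin{equation}\label{E:uniform}
\cT_i^L+\id=\varphi(-\alpha)\,\id+\varphi(\alpha)\,s^L.
\end{equation}
Since $\varphi(\alpha)+\varphi(-\alpha)=1+q$ in both theories,
\begin{equation}\label{E:invariant}
\cT_i^L(a)=qa\quad\text{whenever } s^L(a)=a.
\end{equation}

\subsection{The action on classes of $B$-stable subvarieties}
Let $\Omega\subset X$ be a $B$-stable subvariety, and let $\tOm\subset\bP^1\times X$ be the family from the Introduction. It is stable under the diagonal action of $P_i$, and its fibres over $0$ and $\infty$ are $\Omega_0=\Omega$ and $\Omega_\infty=n\Omega$. Let $\tOm^\circ$ be the part of $\tOm$ lying over $\bP^1\setminus\{0\}$.

\begin{thm}\label{thm:sweep}
The set $\tOm$ is a subvariety of $\bP^1\times X$, and
\[\cT_i^L\,C(\Omega)=p_*C(\tOm^\circ)\quad\in h(X)_\loc.\]
\end{thm}

\begin{proof}
Let $z\in\{0,\infty\}$, and let $\beta$ be the tangent weight at $z$. The orbit map $u\mapsto uz$ identifies $U_\beta$ with the standard affine chart of $\bP^1$ around $z$. Consider the $T$-equivariant maps
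\[\bP^1\times X\xleftarrow{\ j_z\ }U_\beta\times X\xrightarrow{\ r\ }X,\qquad j_z(u,x)=(uz,ux),\quad r(u,x)=x.\]
The map $j_z$ is an open embedding. Because $\tOm$ is $U_\beta$-stable,
\begin{equation}\label{E:chart}
j_z^{-1}(\tOm)=U_\beta\times\Omega_z=r^{-1}(\Omega_z).
\end{equation}
The images of $j_0$ and $j_\infty$ cover $\bP^1\times X$, so $\tOm$ is locally closed. Theorem~\ref{thm:formal}(c), applied to $j_z$ and to $r$, gives
\[j_z^*C(\tOm)=C(U_\beta\times\Omega_z)=c(\beta)\,r^*C(\Omega_z).\]
Restricting to $\{1\}\times X$, we find $\iota_z^*C(\tOm)=c(\beta)\,C(\Omega_z)$. Now Lemma~\ref{lemma:P1}, together with \eqref{E:transport} and \eqref{E:uniform}, yields
\[p_*C(\tOm)=\varphi(-\alpha)\,C(\Omega)+\varphi(\alpha)\,C(n\Omega)=\cT_i^L\,C(\Omega)+C(\Omega).\]
Finally, $\tOm=\tOm^\circ\sqcup(\{0\}\times\Omega)$, so the left side equals $p_*C(\tOm^\circ)+C(\Omega)$ by Theorem~\ref{thm:formal}(a),(b).
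\end{proof}

\section{Classes of Schubert cells and left DL operators}
We now take $X=G/P$.

\subsection{CSM and motivic Chern classes of Schubert cells}
Abbreviate $C_w:=C(X^\circ_{wW_P})$.

\begin{thm}\label{thm:main}
For $w\in W^P$, the following holds in $h(G/P)$:
\[\cT_i^L\,C_w=\begin{cases}
C_{sw}&\text{if } w<sw\in W^P;\\
q\,C_w&\text{if } sw\notin W^P;\\
(q-1)\,C_w+q\,C_{sw}&\text{if } sw<w.
\end{cases}\]
\end{thm}

\begin{proof}
In the first case take $\Omega=X^\circ_{wW_P}$. By \eqref{E:chart} for $z=\infty$, the map $(u,x)\mapsto(u\infty,unx)$ is an isomorphism $U_\alpha\times\Omega\to\tOm^\circ$. Lemma~\ref{lemma:bruhat}(c) then says that $p$ maps $\tOm^\circ$ isomorphically onto $X^\circ_{swW_P}$. The claim follows from Theorem~\ref{thm:sweep} and functoriality.

In the second case $X^\circ_{wW_P}$ is $P_i$-stable, by Lemma~\ref{lemma:bruhat}(a),(b). Thus $s^L$ fixes $C_w$, and \eqref{E:invariant} applies.

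In the third case $sw\in W^P$ by Lemma~\ref{lemma:bruhat}(b). The sum $C_w+C_{sw}$ is the class of a $P_i$-orbit, so \eqref{E:invariant} gives $\cT_i^L(C_w+C_{sw})=q(C_w+C_{sw})$. Subtract the identity $\cT_i^LC_{sw}=C_w$, which is the first case applied to $sw$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:csm} and~\ref{thm:mc}]
If $w\in W^P$ and $sw\notin W^P$, then $C_{sw}=C_w$ and $\ell(sw)-\ell(swW_P)=1$, by Lemma~\ref{lemma:bruhat}(b). Hence in K-theory, where $q=-y$, Theorem~\ref{thm:main} is Theorem~\ref{thm:mc}. In cohomology $q=1$, and all three cases read $\cT_i^LC_w=C_{sw}$. Both sides depend only on the coset $wW_P$, so this holds for all $w\in W$.
\end{proof}

\begin{example}
Let $G/P=\mathrm{SL}_2/B=\bP^1$. Here $C_{\id}=[0]$ and $s^L[0]=[\infty]$. Eliminating $[\infty]$ by \eqref{E:one}, we obtain
\[\csm(X_s^\circ)=(1+\alpha)+[0];\qquad MC_y(X_s^\circ)=(1+ye^{-\alpha})-(1+y+ye^{-\alpha})[0].\]
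These are the two initial values calculated in \cite{MNS}, in the same conventions.
\end{example}

\subsection{Opposite cells and Segre classes}\label{ss:segre}
Let $B^-$ be the opposite Borel subgroup, and let $X^{wW_P,\circ}:=B^-wP/P$, a cell of codimension $\ell(wW_P)$. The dual operator $\cT_i^{L,\vee}$ is obtained by replacing $\alpha_i$ with $-\alpha_i$ in \eqref{E:DL}. Following \cite{MNS}, the Segre classes of a cell $\Omega$ are
\[\ssm(\Omega):=\frac{\csm(\Omega)}{c(T_X)};\qquad SMC_y(\Omega):=(-y)^{\dim\Omega}\,\frac{\cD(MC_y(\Omega))}{\lambda_y(T_X^*)}.\]
They lie in the completion of $H_T^*(X)$ by degree, respectively in $K_T(X)((y))$. The Serre duality $\cD$ is the additive map sending $y^k[E]$ to $(-1)^{\dim X}y^{-k}[E^*\otimes\wedge^{\dim X}T^*_X]$.

\begin{cor}\label{cor:segre}
Let $w\in W$, and let $(\cT,\Omega,\Omega')$ be either of the triples
\[(\cT_i^L,\ X^\circ_{wW_P},\ X^\circ_{swW_P}),\qquad(\cT_i^{L,\vee},\ X^{wW_P,\circ},\ X^{swW_P,\circ}).\]

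(a) In both theories,
\[(\cT+\id)\,C(\Omega)=\begin{cases}
C(\Omega)+C(\Omega')&\text{if }\dim\Omega'=\dim\Omega+1;\\
(1+q)\,C(\Omega)&\text{if }\Omega'=\Omega;\\
q\,(C(\Omega)+C(\Omega'))&\text{if }\dim\Omega'=\dim\Omega-1.
\end{cases}\]

(b) In cohomology, $\cT\csm(\Omega)=\csm(\Omega')$ and $\cT\ssm(\Omega)=\ssm(\Omega')$.

(c) In K-theory,
\[\cT\,SMC_y(\Omega)=\begin{cases}
-(1+y)\,SMC_y(\Omega)+SMC_y(\Omega')&\text{if }\dim\Omega'>\dim\Omega;\\
-y\,SMC_y(\Omega')&\text{otherwise}.
\end{cases}\]
\end{cor}

\begin{proof}
For the first triple, (a) restates Theorem~\ref{thm:main}. For the second, as in \cite{MNS}, we translate by the longest element $w_0\in W$. Let $\alpha_j:=-w_0\alpha$ and $v:=w_0w$. Then $w_0$ carries $X^\circ_{vW_P}$ to $\Omega$ and $X^\circ_{s_jvW_P}$ to $\Omega'$, while $w_0^L\cT_j^Lw_0^L=\cT_i^{L,\vee}$ by \eqref{E:DL}. So (a) follows from \eqref{E:transport}.

The bundle $T_X$ is $G$-equivariant, hence $s^L$ fixes $c(T_X)$, and $\cT$ commutes with division by this class in both theories. (This observation is also used in \cite[\S 2.3]{SXZ}.) Together with (a), this proves (b).

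For the same reason $\cD$ commutes with $s^L$. The substitution $e^\mu\mapsto e^{-\mu}$, $y\mapsto y^{-1}$ sends $\varphi(\beta)$ to
\[\frac{1+y^{-1}e^{\beta}}{1-e^{\beta}}=q^{-1}\varphi(\beta).\]
By \eqref{E:uniform} and its analogue for $-\alpha$, it follows that $(\cT+\id)\cD(a)=q\,\cD((\cT+\id)a)$ for all $a$. Writing $S:=SMC_y$, we get
\[(\cT+\id)\,S(\Omega)=q^{\dim\Omega+1}\,\frac{\cD\bigl((\cT+\id)\,C(\Omega)\bigr)}{\lambda_y(T_X^*)}.\]
Since $\cD(qa)=q^{-1}\cD(a)$, in the three cases of (a) the right side equals $qS(\Omega)+S(\Omega')$, $(1+q)S(\Omega)$, and $S(\Omega)+qS(\Omega')$, respectively. Subtracting $S(\Omega)$ gives (c).
\end{proof}

\begin{remark}
The deduction in \cite{MNS} can now be run backwards, to recover the right recursion of \cite{AMSS}. Let $\pi_j:G/B\to G/P_j$ be the projection, and $\cT_j^R:=\lambda_y(T^*_{\pi_j})\,\pi_j^*\pi_{j*}-\id$. This operator is $K_T(pt)[y]$-linear and built from $G$-equivariant data, so it commutes with the left operators. The fibre of $\pi_j$ through the base point is the smooth curve $X^\circ_{\id}\sqcup X^\circ_{s_j}$, whose motivic Chern class is the push-forward of the $\lambda_y$ class of its cotangent bundle. Thus $\cT_j^RC_{\id}=C_{s_j}$. If $w=s_{i_1}\cdots s_{i_k}$ is reduced and $ws_j>w$, then Theorem~\ref{thm:main} gives
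\[\cT_j^RC_w=\cT_{i_1}^L\cdots\cT_{i_k}^L\,\cT_j^RC_{\id}=\cT_{i_1}^L\cdots\cT_{i_k}^L\,C_{s_j}=C_{ws_j}.\]
\end{remark}

\end{document}
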